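# Metallic window and optimal pressure of double-exchange manganites at arbitrary bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of pressure on the ferromagnetic metal is studied rigorously in the three-dimensional two-orbital model of manganites, with Jahn-Teller coupling, superexchange and an arbitrarily weak easy axis. At every hole doping, and above a threshold bandwidth, the metal is the ground state in one finite pressure window. It is magnetically ordered at positive temperature throughout the interior of this window. The windows of different bandwidths are nested and close on a single pressure. The optimal pressure is therefore universal in the narrow-band limit, but it is shown to drift logarithmically for wide bands.

---

Hole-doped manganites owe their colossal magnetoresistance to a ferromagnetic metal that competes with insulating states. Double exchange favors the metal, while the Jahn-Teller (JT) effect and the superexchange between the $t_{2g}$ core spins oppose it [1–3]. The balance is set by the $e_g$ hopping $t$, which depends on the Mn-O-Mn angle and on the Mn-O distance $d$. It can be tuned by A-site substitution or by pressure.

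Cui and Tyson [4] followed the metal-insulator transition temperature $T_{MI}$ of six compounds to about 6 GPa. In each they found a maximum at a pressure $P^*$ compatible with 3.8 GPa, and they conjectured that $P^*$ is universal. They also noted that narrow-band samples are metallic over a smaller pressure range. Chen *et al.* [5] found $P^*\approx3.4$ GPa in La$_{0.85}$MnO$_{3-\delta}$ and attributed it qualitatively to anharmonic bonds. In La$_{0.75}$Ca$_{0.25}$MnO$_3$, however, the transition temperature only levels off up to 11 GPa [6].

The closest theory is that of Sacchetti, Postorino and Capone [7]. They proposed that pressure weakens the electron-phonon coupling relative to $t$ and strengthens the superexchange, and they tested this numerically on two Mn sites, where no long-range order can occur. Rigorous results for electrons coupled to classical variables mainly concern the Falicov-Kimball model. They include thermal order at half filling [8] and ground-state segregation away from it [9]. No proof of thermal order in the lattice model of manganites at general doping appears to be available.

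Here the mechanism of Ref. 7 is treated on the infinite cubic lattice, for all dopings and bandwidths, without a mean-field or cluster approximation. Ferromagnetic order at positive temperature is proved wherever the metal is strictly stable. The universality conjecture is then decided within the model.

The model is the standard one with infinite Hund coupling, classical unit spins $\mathbf S_i$ and classical JT modes $\mathbf Q_i\in\mathbb R^2$ [3]. For a configuration $\omega=(\mathbf S,\mathbf Q)$ the Hamiltonian is $H=\sum c_i^\dagger\xi_{ij}c_j+U$, with

$$
\begin{aligned}
\xi_{i,i\pm a}&=-t\,\langle z_i|z_{i\pm a}\rangle\,|a\rangle\langle a|,\qquad
\xi_{ii}=-t\mu-2\sqrt E\,\mathbf Q_i\cdot\boldsymbol\tau,\\
U&=\sum_i\Big(|\mathbf Q_i|^2+\delta t\,[1-(S_i^z)^2]\Big)-J\sum_{\langle ij\rangle}(1-\mathbf S_i\cdot\mathbf S_j).
\end{aligned}\tag{1}
$$

The vectors $|a\rangle$, $a=x,y,z$, are the orbitals $3a^2-r^2$, which lie at $120^\circ$ in orbital space. The matrices $\boldsymbol\tau=(\tau^x,\tau^z)$ act on that space. The spinor $z_i$ points along $\mathbf S_i$, and its larger component is taken real and positive. The JT energy is $E>0$, the superexchange is $J>0$, and the anisotropy $\delta\in(0,1]$ may be arbitrarily small.

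The configuration $\omega_0=(\mathbf e_z,0)$, with its negative-energy states filled, will be called the metal. Its one-body density matrix is $\rho_0$. The chemical potential $\mu\in(-3,0)$ is fixed so that the metal has $1-x$ electrons per site, for any given $0<x<1$.

Pressure enters through the compression $p=\ln(d_0/d)$, which increases with $P$ and is allowed all real values. The couplings are taken to be powers of the bond length,

$$
t=We^{\eta p},\qquad \frac Jt=\frac{J_0}{W}e^{\alpha p},\qquad \frac Et=\frac{E_0}{W}e^{-\zeta p},\qquad \eta,\alpha,\zeta>0 .\tag{2}
$$

The law $J\propto t^2$ of Ref. 7 corresponds to $\alpha=\eta$. A-site substitution is assumed to change only the bandwidth scale $W$. Below, $c$ and $C$ are positive constants independent of $W$, $p$, the temperature and the volume.

A local excitation changes $\omega_0$ on finitely many sites and replaces $\rho_0$ by any $0\le\rho\le1$ with $\rho-\rho_0$ of finite rank. As usual for an infinite system, the metal is a ground state if no local excitation lowers $H$.

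At temperature $T$ ($k_B=1$), the electrons are placed in a cube $\Lambda'$. The variables $\omega$ fluctuate in the concentric cube $\Lambda$ of half the side and equal $\omega_0$ elsewhere. Let $m(T)$ be the lower limit, for large cubes, of the mean of $\langle S_i^z\rangle$ over $\Lambda$. Reversing the fixed spins reverses the magnetization, so $m>0$ means spontaneous order.

When the metal is a ground state, $T_M$ denotes the largest temperature below which $m\ge\frac12$ throughout. Otherwise $T_M=0$. An optimal compression $p^*$ is any point at which $T_M$ is at least half its supremum over $p$, which includes every maximum. The results are as follows.

(i) The metal is a ground state if and only if $W\ge W_c(p)$. The function $W_c$ is convex and has a unique minimum $W_0>0$ at a point $p_0$, with

$$
\frac{\zeta e^{\alpha(p-p_0)}+\alpha e^{-\zeta(p-p_0)}}{\alpha+\zeta}\le\frac{W_c(p)}{W_0}\le\max\{e^{\alpha(p-p_0)},e^{-\zeta(p-p_0)}\}.\tag{3}
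$$

(ii) One has $T_M\le Ct$. For every $\varepsilon\in(0,1)$ there is $\theta>0$, depending only on $x,\delta,\varepsilon$, such that

$$
T_M\ge\theta t\qquad\text{whenever}\qquad W_c(p)\le(1-\varepsilon)W .\tag{4}
$$

In this case $m\to1$ as $T\to0$, and the electronic state converges locally to the Fermi sea $\rho_0$.

(iii) For $W>W_0$ the metallic window is a bounded interval with $p_0$ in its interior. It expands on both sides as $W$ increases. As $W\to W_0$,

$$
|p^*-p_0|\le[1+o(1)]\sqrt{\frac{2(W-W_0)}{\alpha\zeta W_0}} .\tag{5}
$$

(iv) As $W\to\infty$, $\;p^*=\alpha^{-1}\ln(W/W_0)+O(1)$.

The proofs start from two properties of the clean bands. With $y_a=\cos k_a+\mu/3$, the band matrix in units of $t$ and its determinant are

$$
\xi_0(k)=-2\sum_ay_a|a\rangle\langle a|,\qquad D(k)=3(y_xy_y+y_yy_z+y_zy_x).
$$

A pair of momentum $q\in[-\pi,\pi]^3$ consists of a state at $k+q$ with energy $e>0$ and a state at $k$ with energy $-e'<0$. The symbol $\sum^{(q)}$ denotes the sum over their band indices and the normalized integral over $k$. Let $N(u)$ be the number of states per site with $|\xi_0|\le u$. The two properties are

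$$
N(u)\le Cu,\qquad \chi(q)=\sum\nolimits^{(q)}\frac1{e+e'}\le C .\tag{6}
$$

To prove them, consider first the critical points of $D$ on the Fermi surface $D=0$. One has $\partial_xD=-3\sin k_x\,(y_y+y_z)$, and cyclically. If $y_y+y_z=0$ at such a point, then $D=-3y_y^2$, so $y_y=y_z=0$. Since $|\mu|<3$, the condition $\partial_yD=0$ then forces $y_x=0$. At this conical point the $y_a$ are local coordinates and $D$ is a nondegenerate quadratic form. If none of the three sums $y_a+y_b$ vanishes, then all $\sin k_a=0$, and the Hessian is diagonal with nonzero entries.

All these critical points are thus nondegenerate. In Morse coordinates, a dyadic shell of radius $r$ around one of them contributes at most $Cur$ to the volume of $\{|D|\le u\}$. Summing the shells gives, for small $u$,

$$
\mathrm{vol}\{|D|\le u\}\le Cu,\qquad \mathrm{vol}\{|D|\le u,\ |\nabla D|\le r\}\le Cur.\tag{7}
$$

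An eigenvalue of modulus at most $u$ implies $|D|\le6u$, so the bound on $N$ follows.

The bound on $\chi$ requires the absence of nesting. The functions $G=[D(k+q)-D(k)]/|q|$, together with their limits $\mathbf n\cdot\nabla D$ for unit vectors $\mathbf n$, form a compact family of trigonometric polynomials. Write

$$
D=D_1\cos k_z+D_0,\qquad G=G_1\cos k_z+G_2\sin k_z+G_0,
$$

$$
R(k_x,k_y)=(G_0D_1-G_1D_0)^2+G_2^2(D_0^2-D_1^2).
$$

The identity $D_1G-G_1D=G_2D_1\sin k_z+G_0D_1-G_1D_0$ shows that $|R|\le C(u+v)$ wherever $|D|\le u$ and $|G|\le v$.

No member of the family has $R\equiv0$. Indeed, $D_1$ vanishes on the oval $\cos k_x+\cos k_y=-2\mu/3$, where $D_0=-3y_x^2$ is nonzero except at four points. Thus $R\equiv0$ would give $G_2=0$ and $G_0D_1=G_1D_0$ on an open set, hence identically. It would follow that $G_1=0$ on the oval.

For $G=\mathbf n\cdot\nabla D$ these conditions make $n_z=0$ and $\mathbf n$ tangent to the whole oval, which is impossible. For $q\ne0$ they make $\sin q_z=0$ and the oval invariant under translation by $(q_x,q_y)$. Then $q=(0,0,\pm\pi)$, for which $G_0D_1-G_1D_0=2D_0D_1/\pi\not\equiv0$.

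By compactness, $\max|R|\ge c$. The Remez inequality [10] states that a polynomial of bounded degree is smaller than $v$ times its maximum on at most a fraction $Cv^{2\gamma}$ of a square, for some $\gamma>0$. It applies to $R$ on patches with coordinates $\tan(k_a/2)$, suitably centered.

Along each line in the $k_z$ direction, the set with $|D|\le u$ and $|\partial_zD|\ge r/2$ has length at most $Cu/r$. The same holds for the other axes. Combining this with Eq. (7) and taking $r=v^\gamma$ gives, for $u\le Cv$,

$$
\mathrm{vol}\{|D|\le u,\ |G|\le v\}\le Cu\,(r+v^{2\gamma}/r)\le Cuv^\gamma .\tag{8}
$$

Now let $V(u)$ be the measure of pairs with $e+e'\le u$, so that $\chi=\int_0^\infty V(u)u^{-2}du$. Since $V$ is bounded, only small $u$ matters. For $u\le|q|$, Eq. (8) gives $V\le Cu(u/|q|)^\gamma$.

For $u>|q|$, pairs within one band have $e'\le C|q|$ and measure at most $C|q|$. Pairs between the bands require both eigenvalues at $k$ to be $O(u)$. This forces $|y|\le Cu$, a set of measure $O(u^3)$. All three contributions to $\chi$ are bounded uniformly in $q$, which proves Eq. (6).

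These band properties control the energy of every local excitation. Let $\xi_S$ be $\xi/t$ at $\mathbf Q=0$, and define

$$
K=\mathrm{Tr}(\xi_S\rho-\xi_0\rho_0),\qquad A=\sum_{\langle ij\rangle}(1-\mathbf S_i\cdot\mathbf S_j),
$$

$$
M=\sum_i[1-(S_i^z)^2],\qquad B=\sum_i|\boldsymbol\tau_i|^2,\qquad \boldsymbol\tau_i=\mathrm{tr}\,\boldsymbol\tau\rho_{ii}.
$$

Cubic symmetry gives $\boldsymbol\tau_i=0$ in the metal. The excitation energy is

$$
\Delta=t(K+\delta M)-JA-EB+\sum_i|\mathbf Q_i-\sqrt E\,\boldsymbol\tau_i|^2 .\tag{9}
$$

The central inequality is that, for spin textures and orbital polarizations of any amplitude,

$$
A+B\le CK.\tag{10}
$$

To prove it, restore the electron spin by the isometry $(\mathcal V\psi)_i=\psi_i\otimes z_i$. Put $\Gamma=\mathcal V\rho\mathcal V^\dagger$ and $\Gamma'=\mathcal V(1-\rho)\mathcal V^\dagger$. Both lie between 0 and 1, and their sum is the on-site projector $(1+\mathbf S_i\cdot\hat{\boldsymbol\sigma})/2$.

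The spin traces of $\Gamma$ and $\Gamma'$ are therefore $\tilde\rho$ and $1-\tilde\rho$, where $\tilde\rho_{ij}=\langle z_j|z_i\rangle\rho_{ij}$. In particular $0\le\tilde\rho\le1$. With $Y=\tilde\rho-\rho_0$, and $\xi_\pm\ge0$ the positive and negative parts of $\xi_0$,

$$
K=\mathrm{Tr}\,\xi_0Y=\mathrm{Tr}\,\xi_+\Gamma+\mathrm{Tr}\,\xi_-\Gamma' .\tag{11}
$$

Use $\Gamma\ge\Gamma^2$ and $\Gamma'\ge\Gamma'^2$, and keep only the matrix elements between the two states of a pair. This gives

$$
K\ge\int_q\sum\nolimits^{(q)}\big(e|\Gamma|^2+e'|\Gamma'|^2\big)\ge\int_q\sum\nolimits^{(q)}\frac{ee'}{e+e'}|\Gamma+\Gamma'|^2=\frac12\int_qI(q)\,|\hat{\mathbf S}(q)|^2 .\tag{12}
$$

Here $\hat{\mathbf S}$ is the Fourier transform of $\mathbf S_i-\mathbf e_z$. The kernel is $I(q)=\sum^{(q)}|o|^2ee'/(e+e')$, where $o$ is the overlap of the two orbital eigenvectors.

The function $I$ is continuous. If $I(q)=0$, then $\rho_0(k)\le\rho_0(k+q)$ almost everywhere, and integrating the trace shows that equality holds. The nearest-neighbor Fourier coefficients of $\rho_0$ are nonzero on all three axes, because the kinetic energy is nonzero and the bands have cubic symmetry. Hence $q=0$.

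For small $q$, fix a regular point of the Fermi surface, with velocity $\mathbf v$. At one of its cubic images $\mathbf v\cdot q\ge|\mathbf v||q|/\sqrt3$. Near that image there is a slab of volume $c|q|$ in which $e,e'\ge c|q|$ and $|o|\ge\frac12$. Thus $I(q)\ge c|q|^2$ for all $q$. Since $A\le\frac12\int_q|q|^2|\hat{\mathbf S}|^2$, Eq. (12) gives $A\le CK$.

The bound on $B$ adapts the positive-density Lieb-Thirring argument of Frank, Lewin, Lieb and Seiringer [11]. Since $\tilde\rho_{ii}=\rho_{ii}$, one has $B\le2\sum_i\|Y_{ii}\|_2^2$, in the Hilbert-Schmidt norm. Split $Y$ into blocks according to the sign of $\xi_0$. The first step of Eq. (12), applied to $\tilde\rho$ and $1-\tilde\rho$, gives $K\ge\int_q\sum^{(q)}(e+e')|Y|^2$. The Schwarz and Parseval relations then give

$$
\sum_i\|(Y_{+-})_{ii}\|_2^2\le K\sup_q\chi(q),
$$

and likewise for $Y_{-+}$.

For the diagonal blocks put $Y'=Y_{++}-Y_{--}$, which lies between 0 and 1, and $n_i=\mathrm{tr}\,Y'_{ii}$. Then $\|(Y_{++}+Y_{--})_{ii}\|_2\le n_i$. Let $\Pi_u$ project on $|\xi_0|>u$. As in Rumin's method [12], the triangle inequality gives $[\mathrm{tr}(\Pi_uY'\Pi_u)_{ii}]^{1/2}\ge\sqrt{n_i}-\sqrt{N(u)}$. Therefore

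$$
K=\int_0^\infty\!du\,\mathrm{Tr}\,\Pi_uY'\Pi_u\ge\sum_i\int_0^\infty\!du\,\big(\sqrt{n_i}-\sqrt{Cu}\big)_+^2=\frac1{6C}\sum_in_i^2 .
$$

This completes the proof of Eq. (10).

Statement (i) now follows by convexity. The last term of Eq. (9) can be made arbitrarily small by the choice of $\mathbf Q$. The metal is therefore a ground state exactly when

$$
t\ge t_c(J,E)=\sup\frac{JA+EB}{K+\delta M},\tag{13}
$$

the supremum being over local excitations with nonzero denominator. Equation (10) gives $t_c\le C\max(J,E)$. Tilting one spin, or polarizing the orbital of one site, gives $t_c\ge c\max(J,E)$.

With Eq. (2) the condition reads $W\ge W_c(p)=\max(ue^{\alpha p}+ve^{-\zeta p})$. The maximum is over a compact convex set of pairs $u,v\ge0$, namely the closed convex hull of the points $(J_0A,E_0B)/(K+\delta M)$. So $W_c$ is convex and diverges at both ends, and the upper bound in Eq. (3) is immediate.

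At a minimum $p_0$ the one-sided derivatives of $W_c$ enclose zero. Some maximizing pair therefore satisfies $\alpha ue^{\alpha p_0}=\zeta ve^{-\zeta p_0}$. Keeping only this pair gives the lower bound in Eq. (3), and with it the uniqueness of $p_0$.

The main task is to pass from this ground-state criterion to thermal order. The electrons are gapless and mediate long-range forces between the spins. These forces will be bypassed by a coarse-grained Peierls argument [13] in which density matrices are cut and rejoined, using fermionic localization of the kind employed in Ref. 14.

Set $t=1$ and assume $t_c\le1-\varepsilon$, so that $J,E\le C$. Equation (9) gives $\Delta\ge\varepsilon(K+\delta M)+\sum_i|\mathbf Q_i-\sqrt E\boldsymbol\tau_i|^2$. With Eq. (10) and $\kappa=c\varepsilon$, this yields

$$
\Delta\ge\kappa\sum_i\nu_i,\qquad \nu_i=1-(S_i^z)^2+|\mathbf Q_i|^2+\sum_{j\sim i}(1-\mathbf S_i\cdot\mathbf S_j).\tag{14}
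$$

Divide the lattice into cubic blocks of side $L$. Call a block good if the sum of $\nu_i$ over it is at most $\lambda L^2$, and bad otherwise. The constants $\lambda$ (small) and $L$ (large) are chosen below.

Let $\sigma_i$ be the sign of $S_i^z$. A bond on which $\sigma$ changes has $\nu\ge\frac34$ at both ends. In a box, the smaller side of a cut through $b$ bonds has at most $Cb^{3/2}$ sites. Hence a good block has a majority sign, with at most $C\lambda^{3/2}L^3$ exceptional sites. Two good blocks sharing a face have the same sign.

A cluster $\mathcal C$ is a maximal set of bad blocks connected through faces, edges or corners. Let it contain $n$ blocks. The at most $26n$ blocks touching it are good. By the boundary-connectivity theorem [15], those lying in any one face-connected component of the complement of $\mathcal C$ form a face-connected set. They therefore share a sign, and this sign $s_i$ is assigned to all sites of that component.

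Call $\mathcal C$ exterior-positive if the unbounded component has sign $+$. All fixed sites outside $\mathcal C$ belong to that component. A block that is not good and positive lies in, or is enclosed by, an exterior-positive cluster, namely the outermost cluster containing or enclosing it. It suffices to bound the probability of such a cluster.

Let $r_i$ be the distance from site $i$ to $\mathcal C$ in the maximum norm, and put $\ell=L^{1/4}$. On the collar $1\le r_i\le L$, the Schwarz inequality gives $\sum\sqrt{\nu_i}\le CnL^{5/2}$. At most $Cn\lambda^{3/2}L^3$ collar sites have $\sigma_i\ne s_i$. Averaging over integers $r\in[L/3,2L/3]$ provides an $r$ for which

$$
\sum_{|r_i-r|\le\ell}\sqrt{\nu_i}+\#\{i:\ r_i\in\{r,r+1\},\ \sigma_i\ne s_i\}\le CnL^2(L^{-1/4}+\lambda^{3/2}).\tag{15}
$$

The shell $|r_i-r|\le\ell$ contains at most $CnL^2\ell$ sites.

Let $X=\{i:r_i\le r\}$, and define two configurations. The first, $\omega^{\rm in}$, equals $\omega$ on $X$ and $(s_i\mathbf e_z,0)$ elsewhere. The second, $\omega^{\rm out}$, equals $\omega_0$ on $X$. Outside $X$ it equals $\omega$, except that the spins with $s_i=-1$ are rotated by $\pi$ about the $x$ axis. This rotation exchanges the components of $z_i$ and preserves overlaps between rotated spins.

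The electrons are separated more gradually. Let $\phi_i$ be 0 for $r_i\le r-\ell$, $\pi/2$ for $r_i\ge r+\ell$, and linear in $r_i$ between. Put $f=\cos\phi$ and $g=\sin\phi$. With $\rho$ the thermal density matrix for $\omega$, define

$$
\rho^{\rm in}=f\rho f+g\rho_0g\ \ \text{on }\mathbb Z^3,\qquad \rho^{\rm out}=g\rho g+f\rho_0f\ \ \text{on }\Lambda'.\tag{16}
$$

Both lie between 0 and 1. Because $f$ has finite support, $(\omega^{\rm in},\rho^{\rm in})$ is a local excitation, and Eq. (14) applies to its energy $\Delta^{\rm in}$.

Write $\mathcal E=\mathrm{Tr}\,\xi\rho+U$ for the energy in $\Lambda'$, and compare $\mathcal E-\mathcal E^{\rm out}$ with $\Delta^{\rm in}$ term by term. Away from the shell the terms agree exactly. Within it,

$$
\rho^{\rm in}_{ij}+\rho^{\rm out}_{ij}=\cos(\phi_i-\phi_j)\,(\rho+\rho_0)_{ij}.
$$

The chemical-potential terms thus cancel, as do the elastic and anisotropy terms. If all spin overlaps were 1, the hopping terms would agree to $C\ell^{-2}$ per bond.

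In the chosen gauge, $z_i$ lies within $C\sqrt{\nu_i}$ of the spinor of $\sigma_i\mathbf e_z$. On each bond, the overlaps in $\omega$, $\omega^{\rm in}$ and $\omega^{\rm out}$ therefore differ from 1 by at most $C(\sqrt{\nu_i}+\sqrt{\nu_j})$. The only exceptions are bonds that leave $X$ and have an end with $\sigma\ne s$, and each of these contributes at most $C$. The superexchange terms obey the same bounds, and the JT coupling is at most $C\sqrt{\nu_i}$ per site. Equation (15) now gives

$$
\mathcal E-\mathcal E^{\rm out}\ge\Delta^{\rm in}-CnL^2(L^{-1/4}+\lambda^{3/2}).\tag{17}
$$

Choose $\lambda$ small, and then $L$ large, so that the last term is at most $\kappa\lambda L^2n/4$ in size. Since every block of $\mathcal C$ is bad, Eq. (14) gives

$$
\Delta^{\rm in}\ge\frac\kappa2\Big(\lambda L^2n+\sum_X|\mathbf Q_i|^2\Big).
$$

The thermal weight of $\omega$ is $e^{-F(\omega)/T}$, where $F=\min_\rho[\mathcal E-T\mathcal S(\rho)]$ and $\mathcal S$ is the fermion entropy. The matrices $\rho$ and $\rho^{\rm out}$ coincide on the sites where $f=0$. By subadditivity and the triangle inequality for entropy, their entropies differ by at most $4\ln2$ per remaining site. Using $\rho^{\rm out}$ as a trial state for $\omega^{\rm out}$ gives

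$$
F(\omega)-F(\omega^{\rm out})\ge\frac{\kappa\lambda}4L^2n+\frac\kappa2\sum_X|\mathbf Q_i|^2-CTL^3n.\tag{18}
$$

It remains to integrate. Fix $\mathcal C$, $r$ and $s$. For given $\mathcal C$ there are at most $L\,2^{26n}$ choices of the last two. The configuration $\omega^{\rm out}$ depends only on the variables outside $X$, through a map that preserves the measure and the boundary condition. With normalized spin measure, the integral of $\exp(-\kappa\sum_X|\mathbf Q_i|^2/2T)$ over the variables in $X$ is at most 1 for $T\le\kappa/2\pi$.

In the partition function, keep only the configurations whose free variables in $X$ are within $T$ of $\omega_0$. They have measure at least $(cT^4)^{|X|}$. Their free energy exceeds that with $\omega_0$ on $X$ by at most $CT|X|$, because the electronic part of $F$ is Lipschitz in the trace norm of $\xi$. Since $|X|\le27L^3n$, for small $T$

$$
\mathrm{Prob}(\mathcal C)\le\exp\Big[-n\Big(\frac{\kappa\lambda L^2}{4T}-CL^3\ln\frac1T\Big)\Big].\tag{19}
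$$

At most $C^n$ clusters of size $n$ contain or enclose a given block. The probability that this block fails to be good and positive therefore tends to zero with $T$, uniformly in the volume and in the admitted $J$ and $E$. In a good positive block the mean of $S^z$ is at least $1-C\lambda^{3/2}-\lambda/L$. This proves Eq. (4).

Since $\lambda$ may be taken arbitrarily small, $m\to1$ as $T\to0$. For the same reason $\omega\to\omega_0$ in probability in any fixed neighborhood of a randomly chosen site. Seen from that site, $\xi$ converges to $\xi_0$ in the strong resolvent sense. Zero is not an eigenvalue of $\xi_0$, so the thermal density matrix converges to $\rho_0$. The ordered state thus approaches the gapless Fermi sea of density $1-x$.

For the upper bound in (ii), note that $J\le Ct$ inside the window. Dropping the hopping, anisotropy and superexchange changes $H$ by at most $Ct|\Lambda|$ in norm and makes the spins independent and uniform. The probability that the mean of $S^z$ exceeds $\frac14$ is then at most $\exp[(Ct/T-c)|\Lambda|]$. Hence $m\le\frac14$ once $T/t$ exceeds a constant, which completes (ii).

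Statement (iii) follows because the window is a sublevel set of the convex function $W_c$, and $T_M$ is positive in its interior and zero outside it. Every $p^*$ lies in the window. Expanding the left side of Eq. (3) as $1+\frac12\alpha\zeta(p-p_0)^2+\dots$ gives Eq. (5).

For (iv), choose $c_1$ with $t_c(c_1,c_1)\le\frac12$, and let $p_1=\alpha^{-1}\ln(c_1W/J_0)$. At $p_1$ one has $J/t=c_1$, and $E/t\le c_1$ for large $W$. Thus $T_M(p_1)\ge\theta\,t(p_1)$ by Eq. (4) with $\varepsilon=\frac12$. Together with $T_M\le Ct$, this gives $e^{\eta(p^*-p_1)}\ge\theta/2C$. On the other side, $J\le Ct$ in the window gives $p^*\le p_1+C$. This proves (iv).

Table I compares these results with the observations of Ref. 4.

**TABLE I.** Observed trends and their counterparts in the model at fixed doping.

| Observation or conjecture | Result in the model |
|---|---|
| $T_{MI}$ rises and then falls | $T_M$ is positive inside one bounded window and zero outside |
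| Narrow bands have a smaller metallic range | The windows are strictly nested |
| Pressure is not equivalent to substitution | Raising $W$ never destabilizes the metal, but compression eventually does |
| $P^*$ is universal | True as $W\to W_0$, false for large $W$ |

No structural transformation is needed for a common optimal pressure to appear, although one may occur in addition [5]. The point $p_0$ is where the required bandwidth is smallest, and it is the same for all $W$. Statement (iv) agrees in direction with the data at $x=0.25$. The narrow-band Pr compound peaks at 3.8(9) GPa [4], whereas the wider-band La compound shows no decrease up to 11 GPa [6].

Several limitations should be noted. The temperature $T_M$ is defined by the magnetization of the phase that grows out of the metal, and no resistivity peak is calculated. The competing phases are not identified, and $T_M(p)$ is not shown to have a single maximum. The constant $\theta$ is too small for numerical comparison and is not uniform as $\delta\to0$. The value 3.8 GPa, its apparent independence of $x$, and the trend in $dT_{MI}/dP$ are not derived. Statements (iii) and (iv) rely on Eq. (2), but thermal order holds for any couplings with $t>t_c(J,E)$.

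In summary, the two-orbital model of manganites with any nonzero easy-axis anisotropy has a ferromagnetic phase at positive temperature wherever its polarized Fermi sea is strictly stable, at every hole doping. Under pressure this region is a single window, set by a convex critical bandwidth. The windows of all bandwidths share one pressure, to which the optimal pressure converges as the band narrows. For wide bands the optimal compression grows as $\alpha^{-1}\ln W$. Within this model, the universality proposed by Cui and Tyson is thus a narrow-band limit law.

---

[1] C. Zener, Phys. Rev. **82**, 403 (1951); P. W. Anderson and H. Hasegawa, Phys. Rev. **100**, 675 (1955).

[2] A. J. Millis, R. Mueller, and B. I. Shraiman, Phys. Rev. B **54**, 5405 (1996).

[3] E. Dagotto, T. Hotta, and A. Moreo, Phys. Rep. **344**, 1 (2001).

[4] C. Cui and T. A. Tyson, Appl. Phys. Lett. **84**, 942 (2004); cond-mat/0310683.

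[5] Z. Chen, T. A. Tyson, K. H. Ahn, Z. Zhong, and J. Hu, arXiv:0708.1963.

[6] P. Postorino *et al.*, Phys. Rev. Lett. **91**, 175501 (2003).

[7] A. Sacchetti, P. Postorino, and M. Capone, New J. Phys. **8**, 3 (2006).

[8] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986).

[9] J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002).

[10] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).

[11] R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Phys. Rev. Lett. **106**, 150402 (2011); Duke Math. J. **162**, 435 (2013).

[12] M. Rumin, Duke Math. J. **160**, 567 (2011).

[13] R. Peierls, Proc. Cambridge Philos. Soc. **32**, 477 (1936).

[14] C. Hainzl, M. Lewin, and J. P. Solovej, Adv. Math. **221**, 488 (2009).

[15] J.-D. Deuschel and A. Pisztora, Probab. Theory Relat. Fields **104**, 467 (1996); Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
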